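# The Dalitz plot of $\eta'\to3\pi^0$ determines the amplitude of $\eta'\to\pi^0\pi^+\pi^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decays $\eta'\to3\pi^0$ and $\pi^0\pi^+\pi^-$ are studied in the isobar model with arbitrary $S$- and $P$-wave line shapes, restricted by analyticity and two-pion unitarity. We prove that, if the $\sigma$ pole is present, the neutral Dalitz distribution fixes the charged amplitude, including its $\rho$-meson term, up to a constant phase. This holds for any number of subtractions and for unknown $\eta\pi$ and $K\bar K$ contributions to the $S$ waves, so no model of the $a_0$ and $f_0$ mesons is needed. In every finite-dimensional linear family of such amplitudes the reconstruction is Lipschitz stable.

## I. Introduction

The light scalar mesons have no simple line shapes. The $\sigma$ is very broad, and the $a_0(980)$ and $f_0(980)$ are distorted by the $K\bar K$ threshold. Conclusions drawn from a decay that involves them may therefore depend on the parametrization.

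The isospin-violating decays $\eta'\to3\pi$ are an example. Likhoded, Luchinsky and Samoylenko [1] described the rate and Dalitz plot of $\eta'\to3\pi^0$ by $\sigma$ and $a_0$ exchange and used the couplings to predict $\eta'\to\pi^0\pi^+\pi^-$. Their prediction depends strongly on the parameters. In particular, their $\rho$-meson coupling changes the charged distribution and has no effect on the neutral one.

BESIII has since observed both the $\sigma$ and the $\rho^\pm$ contributions [2]. Its latest analysis of the two modes still finds strongly model-dependent $S$- and $P$-wave branching fractions [3]. The most complete treatment of the rescattering is given by the Khuri–Treiman equations [4–7], which have been extended to include the $a_0$ and $f_0$ [8] and applied to the $\eta'$ [9]. There one chooses a finite number of subtraction constants and fixes them from charged data or chiral perturbation theory. The neutral mode then follows from isospin.

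Less is known about what a Dalitz plot determines when no parametrization is chosen. The changes of line shapes that leave the *amplitude* unchanged were studied in [7,10]. The charge-exchange cusp in a neutral mode measures the charged amplitude at the two-pion threshold [11]. In two-body scattering, the modulus and elastic unitarity do not always fix the phase [12]. We know of no uniqueness theorem for recovering a three-pion amplitude from its modulus, or the whole charged amplitude from the neutral one.

In this article we prove both. The freedom found in [1] disappears once unitarity is imposed, even if the three couplings of that model are replaced by three unknown functions. This includes the $P$ wave, which does not appear explicitly in the neutral amplitude.

Section II defines the class of amplitudes and states the result. Sections III and IV treat the neutral and charged modes, and the Conclusion discusses the limitations. The kinematics and an algebraic lemma are in the Appendix.

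## II. Model of isospin violation

Let $M$ and $m$ be the $\eta'$ and pion masses. Let $s$ be the squared mass of the $\pi^+\pi^-$ pair and $t,u$ those of the other pairs, with $s+t+u=M^2+3m^2\equiv3s_0$. To first order in $m_d-m_u$ the transition has $\Delta I=1$. With $S$- and $P$-wave isobars, the charged and neutral amplitudes are [6,7]

$$
\mathcal A_c=A_0(s)-\tfrac23A_2(s)+A_2(t)+A_2(u)+(s-u)A_1(t)+(s-t)A_1(u),\tag{1}
$$

$$
\mathcal A_n=F(s)+F(t)+F(u),\qquad F=A_0+\tfrac43A_2 .\tag{2}
$$

The index of $A_I$ is the isospin of the pair. The charged amplitude of [1] is the case $A_2=\epsilon_a\mathcal A_a$, $A_0=\epsilon_\sigma\mathcal A_\sigma+\frac23\epsilon_a\mathcal A_a$, with $A_1$ a Breit–Wigner function.

At fixed $s$, the limits $t_\pm(s)$ of the Dalitz plot are the roots of

$$
s\,t\,(3s_0-s-t)=m^2(M^2-m^2)^2 .\tag{3}
$$

Four values of $s$ will be important:

$$
s_a=m(M+m),\quad s_b=\tfrac12(M^2-m^2),\quad s_p=(M-m)^2,\quad s_q=(M+m)^2 .
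$$

Their square roots are $0.384$, $0.670$, $0.823$ and $1.093$ GeV. For any $M>3m$ one has $4m^2<s_a<s_0<s_b<s_p<s_q$. The decay covers $4m^2\le s\le s_p$.

We write $A_I^\pm(s)=A_I(s\pm i0)$. The physical amplitudes are built from $A_I^+$. The partial waves are $f_I^\pm=A_I^\pm+\hat A_I$, where the crossed-channel terms of [7] can be written as

$$
\begin{aligned}
\hat A_0+\tfrac43\hat A_2&=2\langle F\rangle,\\
\hat A_0-\tfrac23\hat A_2&=2\langle A_2+(s-u)A_1\rangle,\\
\hat A_1&=\frac{3}{(t_+-t_-)^2}\Big\langle (t-u)\big[A_0-\tfrac53A_2+(s-u)A_1\big]\Big\rangle .
\end{aligned}\tag{4}
$$

Here $\langle g\rangle=(t_+-t_-)^{-1}\int_{t_-}^{t_+}g\,dt$, and the functions inside the brackets have argument $t$. The path is the standard one [5,7,13] and does not cross the cut $t\ge4m^2$. For $4m^2<s<s_b$ both ends lie on the upper rim. For $s_b<s<s_p$ the end $t_-$ lies on the lower rim. For $s>s_p$ both ends are off the cut.

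The combination $f_0+\frac43f_2$ is the $S$ wave of $\mathcal A_n$, and $f_0-\frac23f_2$ is the $\pi^+\pi^-$ $S$ wave of $\mathcal A_c$. The functions $f_2$ and $(t_+-t_-)f_1$ are its $\pi^\pm\pi^0$ $S$ and $P$ waves. Elastic unitarity reads

$$
f_I^+=S_If_I^-,\qquad S_I=e^{2i\delta_I}.\tag{5}
$$

Fix two numbers $s_1,s_2$ with $s_b<s_1\le s_p$ and $s_2>s_q$, and fix the $\pi\pi$ phase shifts. We require that $\delta_0,\delta_2$ be real-analytic on $(4m^2,s_1)$, with $S_0\not\equiv S_2$. We also require that $\delta_1$ be real-analytic on $(4m^2,s_p)$, and that $S_1\ne1$ on some interval in $(s_q,s_2)$.

We call an amplitude **admissible** if it has the following properties.

* **(a)** The $A_I$ are holomorphic in the plane cut along $[4m^2,\infty)$. They extend continuously to both rims for $4m^2\le s<s_2$, except possibly at $s_p$ on the lower rim.
* **(b)** The physical values $A_I^+$ are analytic at the pseudothreshold $s_p$.
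* **(c)** Equation (5) holds for $I=0,2$ on $(4m^2,s_1)$, and for $I=1$ on $(4m^2,s_2)$ with $s\neq s_p$.

Properties (a) and (b) are the usual ones of Khuri–Treiman solutions, whose pseudothreshold singularity appears only on the lower rim [13]. Admissible amplitudes form a complex linear space. No growth condition is imposed, so the number of subtractions is arbitrary.

The $\eta\pi$ threshold, $0.683$ GeV, lies just above $\sqrt{s_b}$. We may therefore take $s_1=(m_\eta+m)^2$. The $S$-wave discontinuities above this point are then arbitrary, apart from (a) and (b). They contain the $\eta\pi$ and $K\bar K$ channels with the $a_0$ and $f_0$ mesons.

We say that an amplitude **contains the $\sigma$** if $F^+$ cannot be continued through $(s_a,s_1)$ to a function holomorphic in the whole lower half-plane. A $\sigma$ pole with nonzero residue is sufficient for this.

**Main result.** *Let two admissible amplitudes have the same neutral distribution $|\mathcal A_n|^2$ in a neighbourhood of the centre of the Dalitz plot, and let one of them contain the $\sigma$. Then their charged amplitudes agree on the whole Dalitz plot up to a constant phase.*

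Two standard facts are used repeatedly. Functions holomorphic on opposite sides of an interval, with equal continuous boundary values, continue each other. In particular, a holomorphic function whose continuous boundary value vanishes on an interval is zero.

As a first application, write (5) as

$$
A_I^+=S_IA_I^-+(S_I-1)\hat A_I .
$$

By Appendix A, $\hat A_I$ on $(s_a,s_p)$ is the boundary value of a function holomorphic *below* the axis. The same then holds for the whole right side wherever $\delta_I$ is analytic. The left side is a boundary value from above. Hence

$$
A_0^+,\ A_2^+\ \text{are analytic on }(s_a,s_1),\qquad A_1^+\ \text{is analytic on }(s_a,s_p).\tag{6}
$$

Below, $D$ is an arbitrarily small disc around $s=t=u=s_0$ in which all three variables lie in $(s_a,s_1)$.

## III. $\eta'\to3\pi^0$

Suppose first that a sum $h(s)+h(t)+h(u)$ of analytic functions vanishes on $D$. Differentiating at fixed $u$ gives $h'(s)=h'(t)$, so

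$$
h(s)=\lambda(s-s_0).\tag{7}
$$

Thus $\mathcal A_n$ fixes $F$ up to a linear term. We now show that the modulus of $\mathcal A_n$ is enough.

**Theorem 1.** *Let $\mathcal A$ and $\mathcal B$ be admissible, and let $\mathcal A$ contain the $\sigma$.*

1. *If $|\mathcal B_n|=|\mathcal A_n|$ on $D$, then $\mathcal B_n=e^{i\varphi}\mathcal A_n$ with constant $\varphi$.*
2. *If $\mathrm{Re}(\bar{\mathcal A}_n\mathcal B_n)=0$ on $D$, then $\mathcal B_n=i\lambda\mathcal A_n$ with constant real $\lambda$.*

*Proof.* Let $F$ and $G$ be the functions (2) of $\mathcal A$ and $\mathcal B$. Since $F$ is not linear, $\mathcal A_n\not\equiv0$ on $D$.

Let $\ell\ge4m^2$ be the smallest number such that $F^+$ and $G^+$ are both analytic on $(\ell,s_1)$. By (6), $\ell\le s_a$. We claim that at least one of them has no meromorphic continuation to the point $\ell$.

Otherwise both, being bounded, continue holomorphically to a disc around $\ell$. The continuations coincide with $F$ and $G$ in its upper half. For $\ell>4m^2$ this contradicts the choice of $\ell$. For $\ell=4m^2$ it means that $F$ has no branch point at threshold. The continuation of $F^+$ into the lower half-plane is then $F$ itself, which is holomorphic there. This contradicts the presence of the $\sigma$.

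We also have $s_1>s_b\ge(3s_0-\ell)/2$. The lemma of Appendix B therefore applies on $(\ell,s_1)$ to the matrices

$$
\Psi=\begin{pmatrix}F^+&G^+\\ \overline{G^+}&\overline{F^+}\end{pmatrix}
\quad\text{in case 1},\qquad
\Psi=\begin{pmatrix}F^+&G^+\\ \overline{F^+}&-\overline{G^+}\end{pmatrix}
\quad\text{in case 2}.
$$

In each case the hypothesis says that $\Psi(s)+\Psi(t)+\Psi(u)$ has zero determinant. By the lemma, this sum has a constant right or left null vector.

A right null vector gives $\mathcal B_n=c\mathcal A_n$ on $D$. Then $|c|=1$ in case 1 and $\mathrm{Re}\,c=0$ in case 2. By (7) and (a), the relation extends to the whole plot.

A left null vector gives $\mathcal A_n=c\bar{\mathcal B}_n$ in case 1 and $\mathcal A_n=c\bar{\mathcal A}_n$ in case 2. By (7), $F^+$ then differs by a linear function from the boundary value of $c\,\overline{G(\bar s)}$ or $c\,\overline{F(\bar s)}$. Both are holomorphic for $\mathrm{Im}\,s<0$, which contradicts the presence of the $\sigma$. ∎

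The singularity at $\ell$ is needed. Put $Z=(s-s_0)^2+(t-s_0)^2+(u-s_0)^2$, which is proportional to the usual Dalitz variable. Since $Z^2$ is twice the sum of the fourth powers, both

$$
(Z-z_1)(Z-z_2)\quad\text{and}\quad(Z-z_1)(Z-\bar z_2)
$$

have the form (2). For nonreal $z_1,z_2$ they have the same modulus, but they are not related by a constant phase or by overall complex conjugation.

## IV. $\eta'\to\pi^0\pi^+\pi^-$

The $S$ waves of the charged mode can be found explicitly in the elastic region. Put $n^\pm=F^\pm+2\langle F\rangle$. By (4) and (5),

$$
n^+=f_0^++\tfrac43f_2^+,\qquad n^-=f_0^+/S_0+\tfrac43f_2^+/S_2 .
$$

Hence, on $(4m^2,s_1)$,

$$
f_0^+=\frac{S_0\,(n^+-S_2n^-)}{S_0-S_2},\qquad
f_2^+=\frac34\,\frac{S_2\,(S_0n^--n^+)}{S_0-S_2}.\tag{8}
$$

At the isolated zeros of $S_0-S_2$ these formulas hold by continuity. They express the charge-exchange mechanism that also produces the cusp [11].

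The $P$ wave and the inelastic region enter (8) only through angular averages. It remains to show that nothing is lost in these averages.

**Theorem 2.** *If an admissible amplitude has $\mathcal A_n=0$ on $D$, then $\mathcal A_c=0$ on the whole Dalitz plot.*

*Proof.* By (7) and (a), $F=\lambda(s-s_0)$ everywhere. The replacement

$$
A_2\to A_2+\mu(s-s_0),\qquad A_0\to A_0+\tfrac53\mu(s-s_0)
$$

changes neither $\mathcal A_c$ nor the $f_I$, and adds $3\mu(s-s_0)$ to $F$. We may therefore assume $F=0$, that is, $A_0=-\frac43A_2$.

*Step 1. The elastic region.* By (8), $f_0^\pm=f_2^\pm=0$ on $(4m^2,s_1)$. Thus $A_2^+=A_2^-$, and $A_2$ is holomorphic across this interval. Introduce primitives in the cut plane,

$$
\alpha'(t)=A_2(t)+(t-3s_0)A_1(t),\qquad\beta'(t)=2A_1(t).
$$

Since $s-u=2s+t-3s_0$, the equation $f_0-\frac23f_2=0$ becomes

$$
A_2(s)=\frac{\alpha(t_+)-\alpha(t_-)+s\,[\beta(t_+)-\beta(t_-)]}{t_+-t_-}.\tag{9}
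$$

*Step 2. The function $A_2$ has no cut.* Let $4m^2<s<s_a$. By Appendix A, $t_-$ lies in $(s_a,s_b)$, while $t_+$ runs over $(s_b,s_p)$ with nonzero derivative. Both are on the upper rim.

Because $s_b<s_1$, Step 1 shows that $A_2$ is analytic at $s$ and at $t_-$. By (6), $A_1^+$ is analytic at $t_+$ and at $t_-$. Every term of (9) other than $\alpha(t_+)$ is therefore analytic in $s$, and so $\alpha^+$ is analytic on $(s_b,s_p)$. The same follows for $A_2^+=(\alpha^+)'-(t-3s_0)A_1^+$.

With (b), this makes $A_2^+$ analytic on all of $(4m^2,s_p]$. Its continuation below the axis agrees with $A_2$ near $(4m^2,s_1)$, and hence along the whole interval. So $A_2$ has no cut on $(4m^2,s_p+\varepsilon)$ for some $\varepsilon>0$.

The right side of (9) is holomorphic in the domain $\Omega=\Omega_-\cup(s_p,\infty)\cup\Omega_+$ of Appendix A. Equation (9) extends from $(s_a,s_1)$ into the lower part $\Omega_-$, and then through $(s_p,s_p+\varepsilon)$ into the upper part $\Omega_+$. It follows that $A_2$ has no cut on $(s_p,\infty)$ either. Taking boundary values, we see also that (9) holds on all of $(4m^2,s_p)$.

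*Step 3. The function $A_1$ has no cut on $(s_q,s_2)$.* The domain $\Omega$ borders both sides of the half-line $s<s_c\equiv-m(M-m)$. On this half-line $t_-<0$, while $t_+$ lies on the cut and decreases to $s_q$ as $s$ increases to $s_c$.

The left side of (9) has no discontinuity at negative $s$. Writing $\Delta$ for the difference between the upper and lower rims, we obtain

$$
\Delta\alpha(t_+)+s\,\Delta\beta(t_+)=0,\qquad s_q<t_+(s)<s_2 .
$$

By Step 2, $\Delta A_2=0$, so $\Delta\alpha'=\frac12(t-3s_0)\Delta\beta'$. Put $g(s)=\Delta\beta(t_+(s))$ and differentiate. Using $t_+-3s_0+2s=s-t_-$, we find

$$
(s-t_-)\,g'(s)+2g(s)=0 .\tag{10}
$$

The coefficient $s-t_-$ is nonzero for $s<s_c$ and equals $2(s-s_c)+O((s-s_c)^2)$ near $s_c$. Every nonzero solution of (10) therefore grows like $1/|s-s_c|$. But $g$ is bounded there, since $A_1^\pm$ are continuous at $s_q$. Hence $g=0$, and $\Delta A_1=0$ on $(s_q,s_2)$.

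*Step 4. The $P$ wave vanishes.* On $(s_q,s_2)$ we now have both $f_1^+=f_1^-$ and $f_1^+=S_1f_1^-$. Thus $f_1^-=0$ on an interval, and $A_1+\hat A_1=0$ in $\Omega_-$.

Taking boundary values gives $f_1^-=0$ on $(s_a,s_p)$. By (5), $f_1^+=0$ there too, so $A_1^+=A_1^-$. With (b), all three $A_I$ are now holomorphic in a neighbourhood of $(s_a,s_p]$.

Next let $s$ lie slightly below the interval $(4m^2,s_a]$. Then $t_-$ is in the upper half-plane, because $dt_-/ds<0$. The other end $t_+$ is close to $(s_b,s_p]$, where no singularity remains. So $\hat A_1$ continues into a strip below all of $(4m^2,s_p)$, with boundary values (4), and $A_1+\hat A_1=0$ in that strip. As before, $f_1^\pm=0$ and $A_1^+=A_1^-$ on the whole interval.

*Step 5. Orthogonality.* No $A_I$ has a cut in the decay region. The averages (4) are therefore ordinary integrals across the Dalitz plot, and we have shown that $f_0=f_1=f_2=0$ there. Explicitly,

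$$
\int\mathcal A_c\,dt=0\ \ \text{at fixed }s,\qquad
\int\mathcal A_c\,ds=\int(s-u)\mathcal A_c\,ds=0\ \ \text{at fixed }t,
$$

and likewise with $t\leftrightarrow u$. Insert (1) for the factor $\bar{\mathcal A}_c$ in $\int\bar{\mathcal A}_c\mathcal A_c\,ds\,dt$. Each term vanishes by one of these relations. Hence $\mathcal A_c=0$. ∎

The main result follows. By Theorem 1, the admissible amplitude $\mathcal B-e^{i\varphi}\mathcal A$ has zero neutral part. By Theorem 2, $\mathcal B_c=e^{i\varphi}\mathcal A_c$.

Rescattering in the $P$ wave is essential, because Theorem 2 is false for $\delta_1\equiv0$. To see this, take $A_0=-\frac43A_2$, with $A_2$ and $A_1$ polynomials of degrees at most 10 and 9. They have 21 coefficients. By (3), $\langle t^k\rangle$ is a Laurent polynomial in $s$ with powers from $-\lfloor k/2\rfloor$ to $k$. Equation (9) thus imposes at most 16 linear conditions, and its solutions form a space of dimension at least five. They have $f_0=f_2=0$ and no cuts, so they satisfy (5) when $S_1=1$.

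The triples $A_I$ with $\mathcal A_c=0$ form a five-dimensional space of polynomials [7, Sec. 2.4]. The shift used at the start of the proof is one of them and has $F\neq0$, so at most four dimensions have $F=0$. Some solution therefore has $\mathcal A_n=0$ and $\mathcal A_c\ne0$.

A fit uses finitely many parameters and inexact data. In that setting the result takes the following form, where $\|\cdot\|$ and $\|\cdot\|_D$ are the $L^2$ norms on the Dalitz plot and on $D$.

**Corollary.** *Let $V$ be a finite-dimensional complex linear space of admissible amplitudes, and let $\mathcal A\in V$ contain the $\sigma$. There is a constant $C$, depending on $V$, $\mathcal A$ and $D$, such that for all $\mathcal B\in V$*

$$
\min_\varphi\big\|\mathcal B_c-e^{i\varphi}\mathcal A_c\big\|\le C\,\big\|\,|\mathcal B_n|^2-|\mathcal A_n|^2\big\|_D .\tag{11}
$$

*Proof.* Suppose not. Then there are $\mathcal B^{(k)}$ for which the left side, $d_k$, exceeds $k$ times the norm on the right.

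By Theorem 2 and finite dimensionality, $\||\mathcal B_n|^2\|_D\ge c\|\mathcal B_c\|^2$ on $V$ with $c>0$. The sequence is therefore bounded, and its neutral distributions converge to $|\mathcal A_n|^2$. By the main result every limit point has the form $e^{i\varphi}\mathcal A$, so $d_k\to0$.

Rotate the phases so that $d_k=\|\mathcal B_c^{(k)}-\mathcal A_c\|$. Let $\mathcal E$ be a limit point of $(\mathcal B^{(k)}-\mathcal A)/d_k$. Then

$$
\|\mathcal E_c\|=1,\qquad \mathrm{Im}\int\bar{\mathcal A}_c\mathcal E_c\,ds\,dt=0,\qquad \mathrm{Re}(\bar{\mathcal A}_n\mathcal E_n)=0\ \text{on }D .
$$

By Theorems 1 and 2, the last relation gives $\mathcal E_c=i\lambda\mathcal A_c$ with real $\lambda$. The second gives $\lambda=0$, which contradicts the first. ∎

## V. Conclusion

In the unitary isobar model, the Dalitz distribution of $\eta'\to3\pi^0$ and the $\pi\pi$ phase shifts determine the complex amplitude of $\eta'\to\pi^0\pi^+\pi^-$ up to a constant phase. The shape of the neutral plot alone fixes the shape of the charged plot and the ratio of the branching fractions. The proof uses only $M>3m$, so it also covers $\eta\to3\pi$.

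The charged amplitude fixes the $A_I$ up to polynomials [7]. Their discontinuities and pole residues are therefore determined as well, up to the common phase. These include the $\sigma\pi$ and $\rho\pi$ couplings and the inelastic terms that carry the $a_0$ and $f_0$. The $\rho$ coupling of [1] could be varied independently of the neutral mode because (5) was not imposed. The separate $S$- and $P$-wave branching fractions do change under the polynomial shifts, so they require a convention even with exact data.

The result rests on the assumptions of Sec. II. We neglect the pion mass difference, rescattering in $D$ and higher waves, $S$-wave inelasticity below $s_1$, and $P$-wave inelasticity up to slightly above $1.09$ GeV.

We have not fitted data or estimated the constant in (11). It may be large and may grow with the number of parameters, since the $P$ wave reaches the neutral mode only through rescattering. Equation (11) shows that a fit to the neutral mode within such a family has no exactly flat direction and no second exact solution, apart from the overall phase. How accurately the BESIII sample [3] predicts the charged mode remains a numerical question.

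## Appendix: Amplitudes

### A. $\hat A_I$

Equation (3) gives

$$
(t_+-t_-)^2=\Big(1-\frac{4m^2}{s}\Big)(s_p-s)(s_q-s),\qquad
\frac{dt_\pm}{ds}=\frac{t_\pm\,(s-t_\mp)}{s\,(t_\mp-t_\pm)} .
$$

A root equals $s$ only at $s=s_a$, $s_b$ and $s_c=-m(M-m)$. Between the following points the roots are therefore monotonic, with nonzero derivatives:

| $s$ | $4m^2$ | $s_a$ | $s_b$ | $s_p$ |
|---|---|---|---|---|
| $t_+$ | $s_b$ | $s_p$ | $s_b$ | $s_a$ |
| $t_-$ | $s_b$ | $s_a$ | $4m^2$ | $s_a$ |

For $s<s_c$ one has $s<t_-<0$, $t_+>s_q$ and $dt_+/ds<0$. At $s=s_c$ one has $t_+=s_q$, $t_-=s_c$ and $dt_-/ds=-1$.

The cut plane is simply connected, and the averages (4) are symmetric in $t_\pm$. They are therefore holomorphic in $s\neq0$ wherever both roots are off the cut, the singularity at $t_+=t_-$ being removable. This is the case in four regions.

1. *A thin strip below $(s_a,s_p]$.* The roots are close to $[4m^2,s_p)$. By the symmetry of (3) in $s$ and $t$, a root in that interval would force $s$ to be real.
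2. *A neighbourhood of $(s_p,\infty)$.* On this half-line the roots are nonreal for $s<s_q$ and negative for $s\ge s_q$.
3. *Nonreal $s$ with $|s|$ large.* One root is $\tau(s)=O(s^{-2})$, a series in $1/s$ with real coefficients. The other, $3s_0-s-\tau(s)$, is nonreal.
4. *Thin strips above and below $(-\infty,s_c)$.* Here $t_-$ is near the negative axis, and $t_+$ is nonreal because $dt_+/ds\neq0$.

The strips may narrow towards their open ends. We call the union $\Omega$. Its parts $\Omega_\pm$ in the upper and lower half-planes are connected.

Let $s$ approach $(s_a,s_p)$ from below. By the signs of the derivatives, $t_+$ reaches the upper rim. The root $t_-$ reaches the upper rim for $s<s_b$ and the lower rim for $s>s_b$. This is the prescription of Sec. II, so $\hat A_I$ on $(s_a,s_p)$ is the continuous boundary value from $\Omega_-$.

Continuing the averages into the lower half-plane is the device used by Gasser and Rusetsky [13] to solve the equations numerically. They trace it to Aitchison and Pasquier.

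### B. $\mathcal A_n$

We first need a fact about functional equations of Levi-Civita type. For their general theory see [14].

*Let $d_k,c_j$ be analytic near $x=0$, with the $d_k$ linearly independent. Let $h_k,g_j$ be analytic near $y=y_0$. If*

$$
\sum_kd_k(x)\,h_k(y+x)=\sum_jc_j(x)\,g_j(y)\tag{12}
$$

*with finite sums, then every $h_k$ extends to an entire function.*

The germs $h_k,g_j$ generate a module over $\mathbb C[\xi]$, where $\xi$ acts as $d/dy$. Suppose that no nonzero polynomial in $\xi$ annihilates $h_1$. Tensoring with the field $\mathbb C(\xi)$ of rational functions, we obtain a $\mathbb C[\xi]$-linear map $L$ into $\mathbb C(\xi)$ with $L(h_1)\neq0$. Apply $L$ to each Taylor coefficient of (12) in $x$ and resum:

$$
e^{x\xi}\sum_kd_k(x)L(h_k)=\sum_jc_j(x)L(g_j).
$$

For $x\ne0$ the function $e^{x\xi}$ is not rational in $\xi$, so $\sum_kd_k(x)L(h_k)=0$. Independence of the $d_k$ gives $L(h_1)=0$, a contradiction. Thus each $h_k$ solves a linear differential equation with constant coefficients and is entire.

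**Lemma.** *Let $\ell<s_0$ and $r>t_0\equiv(3s_0-\ell)/2$. Let $\Psi$ be a complex $2\times2$ matrix function, real-analytic on $(\ell,r)$, with no meromorphic continuation to the point $\ell$. If*

$$
X=\Psi(s)+\Psi(t)+\Psi(u),\qquad s+t+u=3s_0,
$$

*has zero determinant near $s=t=u=s_0$, then $X$ has a constant right or left null vector.*

*Proof.* The set $K$ where $s,t,u\in(\ell,r)$ is convex, so $\det X=0$ throughout $K$. It contains all points with $s$ slightly above $\ell$ and $t$ near $t_0$. The function

$$
\Theta(s,t)=\Psi(t)+\Psi(3s_0-s-t)
$$

is analytic in a full neighbourhood of $(\ell,t_0)$.

Let $\mathcal M$ be the field of germs meromorphic at $s=\ell$. On $2\times2$ matrices we use the nondegenerate bilinear form

$$
(Y,Y')=\det(Y+Y')-\det Y-\det Y' .
$$

Differentiating $\det X=0$ at fixed $s$ gives

$$
(\Psi(s),\partial_t\Theta)=-(\Theta,\partial_t\Theta).
$$

Let $E$ be the $\mathcal M$-linear span of the matrices $\partial_t^k\Theta(s,t_0)$, $k\ge1$. Further differentiation in $t$ shows that

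$$
(\Psi,e)\in\mathcal M\quad\text{for all }e\in E.\tag{13}
$$

Let $U$ be the space of constant matrices $v$ for which $(v,\Psi)$ extends to an entire function. Take any $v(s)\in E^\perp$, multiplied by a power of $s-\ell$ so that it is holomorphic. It satisfies

$$
(v(s),\Psi'(3s_0-s-t))=(v(s),\Psi'(t)).
$$

Write $v(s)=\sum_kd_k(s-\ell)v_k$ with constant $v_k$ and linearly independent $d_k$. The last equation is then (12), with $x=s-\ell$, $y=t$ and $h_k(y)=(v_k,\Psi'(2t_0-y))$. Hence all $v_k$ lie in $U$.

Thus $E^\perp$ is contained in the $\mathcal M$-span of $U$, and so $U^\perp\subset E$. By (13) and the definition of $U$,

$$
(v,\Psi)\in\mathcal M\quad\text{for all }v\in U+U^\perp=(U\cap U^\perp)^\perp .\tag{14}
$$

All matrices in $U\cap U^\perp$ have zero determinant. A linear space of singular $2\times2$ matrices has a common right or left null vector. After a transposition if necessary, and a constant change of basis, we may assume that $U\cap U^\perp$ lies in the space $W$ of matrices with zero second column.

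The form vanishes on $W$, so (14) applies to every $v\in W$. This says that the second column $\psi_2$ of $\Psi$ is meromorphic at $\ell$. By hypothesis, the first column $\psi_1$ is then not.

Let $a$ and $b$ be the columns of $X$. For fixed $t$ near $t_0$, the column $b$ is meromorphic at $s=\ell$, and $\det[a,b]=0$ gives

$$
\det[\psi_1(s),b(s,t)]=-\det[\psi_1(t)+\psi_1(u),b(s,t)]\in\mathcal M .
$$

If $b(s,t)$ and $b(s,t')$ were independent over $\mathcal M$ for some $t,t'$, Cramer's rule would make $\psi_1$ meromorphic. They are therefore dependent, so $\det[b,\partial b]=0$, where $\partial$ is the derivative at fixed $s$. By analyticity this holds throughout $K$.

Since $b$ is symmetric in $s,t,u$, the same holds for the derivative at fixed $t$. These two directions span the plane, so the direction of $b$ is locally constant wherever $b\ne0$.

If $b\equiv0$, then $X$ has a constant right null vector. Otherwise a constant nonzero row vector annihilates $b$ on an open set where $b\neq0$. It also annihilates $a$ there, because $\det[a,b]=0$. By analyticity it is a left null vector of $X$ on all of $K$. ∎
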